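\documentclass[pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\e}{{\rm e}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\label}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Peak-height formula for arbitrarily shifted higher-order breathers of the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Darboux transformation builds a higher-order breather of the nonlinear Schr\"odinger equation from $N$ first-order breathers, each with its own shift and phase. When all of them are synchronized, their heights are known to add. In this work we remove the synchronization requirement. For {\it arbitrary} shifts, we prove that the largest amplitude over the $N$ phases is obtained exactly by minimizing an explicit convex function of $N$ real variables. The known sum is the value of this function at the origin. The result covers soliton bound states, Kuznetsov-Ma-type breathers on uniform, dnoidal and cnoidal backgrounds and, after a further maximization over one angle, Akhmediev-type breathers on uniform and dnoidal backgrounds. For incommensurate frequencies it gives the exact envelope of each individual solution. We also prove a sharp lower bound on the peak height.
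\end{abstract}

\maketitle

\section{Introduction}

Solitons and breathers of the cubic nonlinear Schr\"odinger (NLS) equation are the standard models of intense pulses in optical fibers and of rogue waves; see the review by Dudley {\it et al.} \cite{dud14}. The Darboux transformation (DT) superposes $N$ of them on a background. Each constituent has an eigenvalue $i\nu_j$, a shift that locates it, and a phase that times its oscillation.

Chin {\it et al.} \cite{chin17}, extending Refs.~\cite{akh91,chin16}, showed that when the constituents are synchronized at one point, the height there is that of the background plus $2\sum_j\nu_j$. Heights of rogue waves on elliptic backgrounds were studied further in Refs.~\cite{chen18,feng20}. The sum is now known to be the sharp upper bound for multi-solitons with arbitrary complex eigenvalues \cite{gir24,gir25}. Analogous sharp bounds hold for finite-gap solutions \cite{ber17,wri19}, for the modified Korteweg-de Vries equation \cite{wri26} and for the Ablowitz-Ladik lattice \cite{adr26}.

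These bounds are maxima over {\it all} solutions with a given spectrum. A generic finite-gap solution approaches its bound, because all of its parameters are phases that the motion explores \cite{ber17}. A higher-order breather explores its phases, but its shifts stay fixed, and the sum is its height only if the shifts coincide. For other shifts, one must maximize a non-concave function over an $N$-dimensional torus. Worst-case problems of this kind have been treated by exhaustive search. For example, Span {\it et al.} \cite{span18} scan $128^{N-1}$ phase combinations to find the largest duration of a multi-soliton pulse with $N\le3$. We know of no earlier exact result for arbitrary $N$ and arbitrary shifts.

In this work, we first derive in Section \ref{fund} a family of upper bounds $H(y)$ on the amplitude, valid on any background and convex in $y\in\mathbb R^N$. The formula of Ref.~\cite{chin17} is $H(0)$. We then show that if the mixing condition (\ref{mix}) holds, the best of these bounds is exact. This is the peak-height formula (\ref{peak}).

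In Section \ref{back} we prove the mixing condition for solitons and for Kuznetsov-Ma-type breathers on the backgrounds of Ref.~\cite{chin17}. As a consequence, we obtain the largest height at a point of an {\it arbitrary} background when the two generating functions have arbitrary moduli, instead of the equal moduli required in Ref.~\cite{chin17}. Section \ref{akh} treats Akhmediev-type breathers. Section \ref{low} shows how far shifts can lower the peak.

Our tools are minimal-norm interpolation, convex duality, and factorization in Hardy spaces, including those of an annulus \cite{sar65}. The idea that spectral factorization can make a non-convex quadratic problem convex is known in signal processing \cite{kar07}. Here the factorization is carried out on the spectral curve of the background, with respect to a reflection that fixes the eigenvalues.

Finally, we check the formula against closed forms in Section \ref{ver} and state its limits in Section \ref{con}.

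\section{General result for the Darboux transformation}
\la{fund}

Let $\psi_0$ solve the NLS equation
\be
i\psi_x+\tfrac12\psi_{tt}+|\psi|^2\psi=0 .
\ee
We write the spectral parameter as $l=i\sigma$ and collect the generating functions $r,s$ of Ref.~\cite{chin17} into $v=(r,-is)^T$. The Lax pair is
\be
v_t=Uv=\begin{pmatrix}-\sigma&-\psi_0^*\\ \psi_0&\sigma\end{pmatrix}v,\qquad
v_x=i\begin{pmatrix}-\sigma^2-\frac12|\psi_0|^2&-\sigma\psi_0^*+\frac12\psi_{0t}^*\\
\sigma\psi_0+\frac12\psi_{0t}&\sigma^2+\frac12|\psi_0|^2\end{pmatrix}v .
\la{lax}
\ee
Let $v_j$ be nonzero solutions at distinct values $\sigma=\nu_j>0$. The $N$-fold DT has the standard Gram form \cite{fad87}
\be
\psi_N=\psi_0+2\Pi_{21},\qquad
\Pi=\sum_{j,m}v_j(\Omega^{-1})_{jm}v_m^\dagger,\qquad
\Omega_{jm}=\frac{v_j^\dagger v_m}{\nu_j+\nu_m}.
\la{dt}
\ee
Since $v_m^\dagger v_j=(\nu_m+\nu_j)\Omega_{mj}$, we have
$$
\tr\Pi=S\equiv2\sum_{j=1}^N\nu_j .
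$$
To introduce the phases, choose two independent solutions $u_j^\pm$ at each $\nu_j$ and put
\be
v_j=u_j^++\e^{i\phi_j}u_j^-,\qquad
J_j=u_j^+u_j^{+\dagger}-u_j^-u_j^{-\dagger}.
\la{vj}
\ee
The Hermitian matrix $J_j$ is indefinite and does not depend on $\phi_j$.

Fix a point $(x,t)$. For $y\in\mathbb R^N$, define the $2N\times2N$ matrix $M(y)$ by its $2\times2$ blocks, and let $W(y)$ be the sum of all blocks of its inverse:
\be
M_{jm}(y)=\frac{I}{\nu_j+\nu_m}+\delta_{jm}\,y_jJ_j,\qquad
W(y)=\sum_{j,m}\bigl(M(y)^{-1}\bigr)_{jm}.
\ee
The set $\cD$ on which $M(y)$ is positive definite is a bounded convex neighborhood of $y=0$. On $\cD$ define
\begin{align}
H_\gamma(y)&=\tr W(y)-S+\re\bigl[\e^{-i\gamma}\bigl(\psi_0-2W_{21}(y)\bigr)\bigr],\\
H(y)&=\max_\gamma H_\gamma(y)=\tr W(y)-S+|\psi_0-2W_{21}(y)| .
\end{align}
We will prove that these functions are convex, that $H(0)=|\psi_0|+S$, and that
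\be
\re(\e^{-i\gamma}\psi_N)\le H_\gamma(y),\qquad |\psi_N|\le H(y)
\la{bound}
\ee
for all phases and all $y\in\cD$. Moreover, if condition (\ref{mix}) below holds, then
\be
\max_{\phi_1,\dots,\phi_N}|\psi_N|=\inf_{y\in\cD}H(y).
\la{peak}
\ee
This is the {\it peak-height formula for arbitrary shifts}.

We first express the amplitude as the value of an interpolation problem. A {\it trial function} is a $\mathbb C^2$-valued function $f(\sigma)$, continuous for $\re\sigma\ge0$ and holomorphic for $\re\sigma>0$ and at infinity, with
$$
f=c+c'/\sigma+\cdots,\qquad |c_1|=|c_2|=1 .
$$
Its {\it direction} $\gamma$ is defined by $c_1c_2^*=-\e^{-i\gamma}$, and its {\it cost} is
\be
\cE(f)=\|f-c\|^2+\re(\psi_0c_1c_2^*)\ge-|\psi_0|,\qquad
\|h\|^2=\frac1{2\pi}\int_{-\infty}^\infty|h(i\omega)|^2d\omega .
\la{cost}
\ee
By Cauchy's formula, $v_j^\dagger h(\nu_j)$ is the inner product of $v_j/(\sigma+\nu_j)$ with $h=f-c$. These $N$ functions have Gram matrix $\Omega$. Hence the least value of $\|f-c\|^2$ under the constraints $v_j^\dagger f(\nu_j)=0$ is $c^\dagger\Pi c=S-\re(2\e^{-i\gamma}\Pi_{21})$. Therefore
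\be
\re(\e^{-i\gamma}\psi_N)=S-\min\{\cE(f):\ f\ \text{has direction}\ \gamma,\ \ v_j^\dagger f(\nu_j)=0\ \text{for all}\ j\}.
\la{var}
\ee

Let $K_{jm}=1/(\nu_j+\nu_m)$, $\one=(1,\dots,1)^T$ and $d=K^{-1}\one$. The identity $\diag(\nu)K+K\diag(\nu)=\one\one^T$ gives
\be
(K^{-1})_{jm}=d_jK_{jm}d_m,\qquad \sum_jd_j=S .
\la{cau}
\ee
In particular $d_j\ne0$ and $W(0)=SI$, so that $H(0)=|\psi_0|+S$. Put
$$
G_j(f)=d_j^2\,f(\nu_j)^\dagger J_jf(\nu_j)
=d_j^2\bigl(|u_j^{+\dagger}f(\nu_j)|^2-|u_j^{-\dagger}f(\nu_j)|^2\bigr).
$$
The constraint $v_j^\dagger f(\nu_j)=0$ holds for some $\phi_j$ exactly when $G_j(f)=0$. Thus the phases can be eliminated from (\ref{var}):
\be
\max_\phi\re(\e^{-i\gamma}\psi_N)=S-\min\{\cE(f):\ f\ \text{has direction}\ \gamma,\ \ G(f)=0\}.
\la{prim}
\ee

Now regard the $y_j$ as Lagrange multipliers. Prescribe $c$ and the vectors $z_j=d_jf(\nu_j)$. The least value of $\|f-c\|^2$ is then
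$\sum_{j,m}(K^{-1})_{jm}(f(\nu_j)-c)^\dagger(f(\nu_m)-c)$, and it is attained by a rational $f$. For this $f$, (\ref{cau}) gives
\be
\cE(f)+y\cdot G(f)=z^\dagger M(y)z-2\re\Bigl(c^\dagger\sum_jz_j\Bigr)+2S-\re(\e^{-i\gamma}\psi_0).
\la{quad}
\ee
For $y\in\cD$, the minimum of the first two terms over $z$ is $-c^\dagger Wc$. Hence, over trial functions of direction $\gamma$,
\be
\min_f\,[\cE(f)+y\cdot G(f)]=S-H_\gamma(y).
\la{dual}
\ee
The left side is a minimum of affine functions of $y$, so $H_\gamma$ and $H$ are convex. Comparing (\ref{dual}) with (\ref{prim}) proves (\ref{bound}).

The {\it mixing condition} is the following. For any two rational trial functions $f_1,f_2$ and any weights $\alpha_1,\alpha_2>0$ with $\alpha_1+\alpha_2=1$, there is a trial function $f$ such that
\be
G(f)=\alpha_1G(f_1)+\alpha_2G(f_2),\qquad
\cE(f)\le\alpha_1\cE(f_1)+\alpha_2\cE(f_2).
\la{mix}
\ee
Its proof depends on the $u_j^\pm$ and is given in the next section.

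To deduce (\ref{peak}) from (\ref{mix}), let $V(\Gamma)=\inf\{\cE(f):G(f)=\Gamma\}$. Rational $f$ suffice in this infimum. The function $V$ is finite on all of $\mathbb R^N$, because the values $f(\nu_j)$ are free and each $J_j$ is indefinite. By (\ref{mix}) it is convex, so it has a subgradient $-y^0$ at $\Gamma=0$. This means that
$$
\cE(f)+y^0\cdot G(f)\ge V(0)\qquad\text{for every trial function } f .
$$
The form (\ref{quad}) is then bounded below, so $M(y^0)\ge0$ and $\lambda y^0\in\cD$ for $0\le\lambda<1$. By (\ref{cost}),
$$
\cE(f)+\lambda y^0\cdot G(f)\ge\lambda V(0)-(1-\lambda)|\psi_0| ,
$$
and (\ref{dual}) gives $H(\lambda y^0)\le S-\lambda V(0)+(1-\lambda)|\psi_0|$. As $\lambda\to1$ the right side tends to $S-V(0)$, which is $\max_\phi|\psi_N|$ by (\ref{prim}). Together with (\ref{bound}), this proves (\ref{peak}).

\section{Standing-wave backgrounds}
\la{back}

We now take $\psi_0=q(t)\e^{iBx}$ with $q$ real, as in Ref.~\cite{chin17}. Multiply all Lax solutions by $\diag(\e^{iBx/2},\e^{-iBx/2})$ and all wave functions by $\e^{-iBx}$. Then $\psi_0$ is replaced by $q$ in Section \ref{fund}, and the second equation of (\ref{lax}) becomes $v_x=iLv$, with
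$$
L=\begin{pmatrix}-\mu&-\sigma q+\frac12q_t\\ \sigma q+\frac12q_t&\mu\end{pmatrix},\qquad
\mu=\sigma^2+\tfrac12(q^2-B).
$$
One has $L_t=[U,L]$ and $L^2=R(\sigma)I$, where
$$
R(\sigma)=\sigma^4-B\sigma^2+\tfrac14[(q^2-B)^2+q_t^2]
$$
is independent of $t$. Up to scaling and translation, the backgrounds and the roots $\eta$ of $R$ in $\re\sigma>0$ are as follows, with $0<k<1$ and $k'=\sqrt{1-k^2}$:
$$
\begin{array}{llll}
1)\ & q=0, & B=0, & \text{no root};\\
2)\ & q=1, & B=1, & \eta=1;\\
3)\ & q={\rm dn}(t,k), & B=1-k^2/2,\quad & \eta=(1\pm k')/2;\\
4)\ & q=k\,{\rm cn}(t,k),\quad & B=k^2-1/2, & \eta=(k\pm ik')/2 .
\end{array}
$$
The remaining background, $q=\sech t$, is a soliton and can be counted as one more constituent in case 1). In all four cases,
\be
\sum\re\eta=A\equiv\max_t|q| .
\la{amp}
\ee

Suppose that $R(\nu_j)=w_j^2\ne0$. We take for $u_j^\pm$ Lax solutions that are eigenvectors of $L$ with eigenvalues $\pm w_j$. They are proportional to $\e^{\pm iw_jx}$. Each is fixed up to a constant, and the ratio of the moduli of the two constants sets the shift of the $j$th breather. {\it These constants are arbitrary.}

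If $R(\nu_j)>0$, the constituent is a soliton or a Kuznetsov-Ma-type breather, periodic in $x$. If $R(\nu_j)<0$, it is of Akhmediev type, localized in $x$. In this section we prove that {\it (\ref{mix}), and hence (\ref{peak}), holds whenever all $R(\nu_j)>0$.} The proof replaces $f$ by a scalar function $g$ and then mixes products of $g$ with its reflection. The first step applies to both types.

\subsection*{Reduction to a scalar function}

Let $X$ be the part of the compact Riemann surface of $w^2=R(\sigma)$ that lies over $\re\sigma>0$. It is a pair of half-planes in case 1), a disc in case 2), and an annulus in cases 3) and 4). Its boundary is analytic and contains two points $\infty_\pm$, at which $w\sim\pm\sigma^2$. We write $P=(\sigma,w)$ and $P'=(\sigma,-w)$.

On the annulus we allow functions that live on the universal cover and have a single-valued modulus. Such a function acquires a constant factor of modulus one, its {\it multiplier}, on going once around. An example is the Blaschke factor $b_Q$, for which $-\log|b_Q|$ is the Green function of $X$ with pole at $Q$. In cases 1) and 2) all multipliers equal one.

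Fix $t$. There is a zero-free eigenvector $\xi(P)$, with $L\xi=w\xi$, that is holomorphic up to and across $\partial X$ and has $|\xi|=1$ on $\partial X$. Indeed, the eigenlines form a holomorphic line bundle, and every such bundle is trivial on a non-compact Riemann surface \cite{for81}. So there is a zero-free eigenvector $\xi_0$ on a neighborhood of $\overline X$. Divide it by the exponential of a holomorphic function whose real part solves the Dirichlet problem with data $\log|\xi_0|$. We call the multiplier of the result $\chi$.

To a trial function we associate
\be
g(P)=\xi(P)^Tf(\sigma).
\la{scal}
\ee
On the imaginary axis $L$ is Hermitian, so $\xi(P)$ and $\xi(P')$ are orthonormal there and
\be
|f|^2=|g(P)|^2+|g(P')|^2 .
\la{orth}
\ee
Near $\infty_-$ and $\infty_+$, respectively, $\xi$ is proportional to
\be
(1,\,-q/2\sigma)^T+O(\sigma^{-2}),\qquad (-q/2\sigma,\,1)^T+O(\sigma^{-2}),
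\la{asy}
\ee
so that $|g(\infty_\pm)|=1$.

Conversely, let $g$ have multiplier $\chi$, be continuous on $\overline X$ and holomorphic in $X$ and at $\infty_\pm$, and satisfy $|g(\infty_\pm)|=1$. Then $g$ comes from a trial function. To see this, solve (\ref{scal}) at $P$ and $P'$ for $f$. The multiplier cancels, and the determinant $\Delta=\det(\xi(P),\xi(P'))$ vanishes only at the branch points $\eta$. There $w$ is a local coordinate, and differentiating $L\xi=w\xi$ at $w=0$ gives $L\,\partial_w\xi=\xi$, while $L\xi=0$. Thus $\xi$ and $\partial_w\xi$ are independent, and $\Delta$ has a simple zero in $w$. The numerators in Cramer's rule are odd in $w$, as is $\Delta$. Hence $f$ is holomorphic and even in $w$, and so holomorphic in $\sigma$.

We next express the constraints and the cost through $g$. Since $L(\nu_j)$ is real, the complex conjugates of $u_j^\pm$ are again eigenvectors. They are multiples of $\xi$ at the two points $P_j,P_j'$ over $\nu_j$. Therefore
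\be
G_j(f)=a_j|g(P_j)|^2-a_j'|g(P_j')|^2,\qquad a_j,a_j'>0 .
\la{gj}
\ee
For the cost, we claim that
\be
\cE(f)=\cN(g)-\beta(g)-A,
\la{eg}
\ee
where
$$
\cN(g)=\frac1{2\pi}\int_0^\infty\Bigl(\sum_{\sigma(P)=\pm i\omega}|g(P)|^2-4\Bigr)d\omega,\qquad
\beta(g)=\lim_{\sigma\to+\infty}\sigma\log|g(P)g(P')| .
$$
Closing the contour to the right shows that the principal value of $\int(f-c)\,d\omega$ is $\pi c'$. With (\ref{orth}), this gives
$$
\cN(g)=\|f-c\|^2+\re(c^\dagger c').
$$
The ratio $|g(P)g(P')/\Delta|$ does not depend on the normalization of $\xi$. By (\ref{asy}), for large real $\sigma$ it equals
$$
1+[\re(c^\dagger c')-q\re(c_1c_2^*)]/\sigma+O(\sigma^{-2}).
$$
Finally, $\log|\Delta|^2$ vanishes on the imaginary axis and at infinity, and it is harmonic apart from the singularities $\log|\sigma-\eta|$. Hence $|\Delta|^2=\prod_\eta|(\sigma-\eta)/(\sigma+\eta^*)|$, and $|\Delta|=1-A/\sigma+O(\sigma^{-2})$ by (\ref{amp}). Thus $\beta(g)=\re(c^\dagger c')-q\re(c_1c_2^*)-A$, which proves (\ref{eg}).

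\subsection*{Proof of the mixing condition}

Let all $R(\nu_j)>0$. The reflection
$$
\iota(\sigma,w)=(\sigma^*,w^*)
$$
fixes every $P_j$ and $P_j'$, and also $\infty_\pm$. In the annulus cases, represent the cover as a horizontal strip in a variable $\zeta$, symmetric about the real axis and with period $2\pi$. Because $\iota$ has fixed points on the boundary, we can choose the origin so that $\iota$ lifts to $\zeta\to-\zeta^*$. Its fixed points in $\overline X$ then lift to the lines $\re\zeta=m\pi$, with $m$ an integer.

Put $g^\iota(P)=g(\iota P)^*$. If $g$ has multiplier $\chi$, then $gg^\iota$ has multiplier $\chi^2$ and equals $\chi^m|g|^2$ on the $m$th line. In cases 1) and 2), each component of $X$ has a single fixed line, on which $gg^\iota=|g|^2$.

Let $g_1,g_2$ correspond to $f_1,f_2$, and define
\be
F=\alpha_1g_1g_1^\iota+\alpha_2g_2g_2^\iota .
\la{F}
\ee
This function is holomorphic across the boundary, has a single-valued modulus, and satisfies $F^\iota=F$. At each of $\infty_\pm$, the two products $g_ng_n^\iota$ have the same value, of modulus one. So $F$ has finitely many zeros in $X$, placed symmetrically under $\iota$. Those on a fixed line have even order, since $F$ has constant argument along the line.

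Let $b$ be the Blaschke product formed from one zero of each symmetric pair and from half of each zero on a fixed line. Then $F/(bb^\iota)$ has no zeros inside the cover and is positive on the line $m=0$. It has a holomorphic square root $\Theta$ that is positive on this line, so $\Theta^\iota=\Theta$. The function $g=b\Theta$ is continuous on $\overline X$ and holomorphic at $\infty_\pm$, and
\be
gg^\iota=F,\qquad |g|^2=|F|\ \ \text{on}\ \partial X .
\la{fac}
\ee
If its multiplier is $\tilde\chi$, then on the line $m=1$ we have $\tilde\chi|g|^2=\chi\sum_n\alpha_n|g_n|^2$. Hence $\tilde\chi=\chi$, and $g$ comes from a trial function $f$.

We now verify (\ref{mix}). At every fixed point of $\iota$, (\ref{fac}) gives $|g|^2=\sum_n\alpha_n|g_n|^2$. By (\ref{gj}), this is the first relation in (\ref{mix}). On the boundary,
$$
|g(P)|^2+|g(\iota P)|^2=2|F(P)|\le\sum_n\alpha_n\bigl(|g_n(P)|^2+|g_n(\iota P)|^2\bigr),
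$$
so $\cN(g)\le\sum_n\alpha_n\cN(g_n)$.

For real $\sigma$, the reflection preserves the pair $\{P,P'\}$, so $|g(P)g(P')|^2=|F(P)F(P')|$. The same relation holds between $g_n$ and $g_ng_n^\iota$. Since the two products in (\ref{F}) agree at $\infty_\pm$, the $1/\sigma$ coefficient of $\log F$ there is the weighted mean of the corresponding coefficients of $\log(g_ng_n^\iota)$. Hence $\beta(g)=\sum_n\alpha_n\beta(g_n)$. By (\ref{eg}), the second relation in (\ref{mix}) follows, and the proof is complete.

\subsection*{Consequences}

A change of $x$ only replaces $\phi_j$ by $\phi_j-2w_jx$. If the $w_j$ are rationally independent, these phases are dense in the torus by Kronecker's theorem. For all shifts and all initial phases, the envelope of the solution is then
\be
\sup_x|\psi_N(x,t)|=\inf_{y\in\cD}H(y).
\la{env}
\ee

For solitons we may take $u_j^+=(\e^{-\theta_j/2},0)^T$ and $u_j^-=(0,\e^{\theta_j/2})^T$ at $x=0$, with $\theta_j=2\nu_j(t-t_j)$. Then $W$ is diagonal, and (\ref{peak}) reads $\max_\phi|\psi_N|=E(\theta)$, where
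\be
E(\theta)=\inf_y\Bigl\{\one^T\bigl[K+\diag(y_j\e^{-\theta_j})\bigr]^{-1}\one
+\one^T\bigl[K-\diag(y_j\e^{\theta_j})\bigr]^{-1}\one\Bigr\}-S .
\la{sol}
\ee
The infimum is over those $y$ for which both matrices are positive definite.

This special case carries over to every background. By (\ref{dt}), $\psi_N-\psi_0$ depends only on the vectors $v_j$ at the point considered, and a common change in the phases of the ratios $s_j/r_j$ rotates it in the complex plane. Hence, on {\it any} background, if $|s_j/r_j|=\e^{\theta_j}$ at a point, the maximum over the phases of these ratios is
\be
\max|\psi_N|=|\psi_0|+E(\theta).
\la{any}
\ee
The formula of Ref.~\cite{chin17} is the case $\theta=0$. Equation (\ref{any}) also holds for the Hirota equation and the other extended NLS equations that share the DT (\ref{dt}).

\section{Akhmediev-type breathers}
\la{akh}

Now let all $R(\nu_j)<0$. This occurs on the uniform background for $\nu_j<1$ and on the dnoidal background for $|2\nu_j-1|<k'$. We will prove that, for arbitrary shifts and at every distance $x$,
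\be
\max_{t,\phi}|\psi_N(x,t)|=\max_\gamma\ \inf_y\ \max_t\,H_\gamma(y;x,t),
\la{apeak}
\ee
where $y$ must belong to $\cD$ for all $t$. The function being minimized is again convex in $y$. The matrices $J_j$ have the period $T$ of the background. On the uniform background they do not depend on $t$, and the inner maximum can be dropped.

Here the $w_j$ are imaginary, so the reflection that fixes $P_j$ and $P_j'$ is
$$
\iota(\sigma,w)=(\sigma^*,-w^*).
$$
It exchanges $\infty_+$ and $\infty_-$. Consequently
\be
(gg^\iota)(\infty_-)=\xi_1(\infty_-)\,\xi_2(\infty_+)^*\,c_1c_2^* ,
\la{inf}
\ee
and the value at $\infty_+$ is its complex conjugate.

On the uniform background, take $f_1$ and $f_2$ with the same direction $\gamma$. By (\ref{inf}), the two products in (\ref{F}) agree at $\infty_\pm$, so the construction of Section \ref{back} applies unchanged. Again by (\ref{inf}), the resulting $f$ has direction $\gamma$. Thus (\ref{mix}) holds within each direction. The argument of Section \ref{fund} then gives $\max_\phi\re(\e^{-i\gamma}\psi_N)=\inf_yH_\gamma(y)$, and (\ref{apeak}) follows.

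On the dnoidal background, $\iota$ has no fixed points on $\partial X$. It lifts to $\zeta\to\zeta^*$, and its fixed set is the circle $C$ that lies over the interval between the two roots $\eta$. We choose lifts of $\infty_\pm$ that it exchanges. The product $gg^\iota$ is now single-valued for {\it every} multiplier, so (\ref{fac}) no longer determines the multiplier of $g$. We compensate for this by letting $t$ vary.

Let $\Phi(P,t)$ solve $\Phi_t=U\Phi$, with initial value the eigenvector $\xi(P)$ at $t=0$. It remains an eigenvector of $L$, so $\Phi(P,t+T)=\e^{Tp(P)}\Phi(P,t)$, where $p$ is holomorphic on the cover away from the points at infinity. Put
$$
\xi(P,t)=\e^{-tp(P)}\Phi(P,t).
$$
We need four properties.

(i) On $\partial X$ the matrix $U$ is skew-Hermitian, so $\re p=0$ and $|\xi(P,t)|=1$ there. By (\ref{asy}), $\partial_t\log\Phi_1=-\sigma+O(1/\sigma)$ near $\infty_-$ and $\partial_t\log\Phi_2=\sigma+O(1/\sigma)$ near $\infty_+$, with holomorphic remainders. Hence $p=\pm\sigma+ip_\pm+O(1/\sigma)$ near $\infty_\pm$, with $p_\pm$ real. It follows that $\xi(P,t)$ is holomorphic at $\infty_\pm$, with value $\e^{-ip_\pm t}\xi(\infty_\pm,0)$. We may therefore use it in (\ref{scal}) at every $t$.

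(ii) At a point of $C$ other than a branch point, the monodromy matrix is real with determinant one, and it has the independent eigenvectors $\xi$ and $\xi^*$. Its eigenvalues have modulus one, so $\re p=0$ on $C$. The conjugates of $u_j^\pm$ solve the same real equation in $t$ as $\Phi(P_j,t)$ and $\Phi(P_j',t)$, and so are $t$-independent multiples of them. Hence $J_j$ has period $T$, and the weights $a_j,a_j'$ in (\ref{gj}) do not depend on $t$.

(iii) Since $p$ is imaginary on $C$, we have $p^\iota=-p$, which gives $p_+=p_-$. Thus the factor multiplying $c_1c_2^*$ in (\ref{inf}) does not depend on $t$.

(iv) Every multiplier occurs for some $t$. The circle $C$ cuts $X$ into two halves. On the half adjacent to $\infty_+$, the harmonic function $\re p$ vanishes on the boundary and behaves as $\re\sigma+O(1/\sigma)$ at infinity. It is positive by the maximum principle. By Hopf's lemma its normal derivative on $C$ has a strict sign, so $\im p$ changes by some $\delta\ne0$ around $C$. The multiplier of $\xi(P,t)$ is $\chi\e^{-i\delta t}$, which covers the unit circle.

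Now take two rational trial functions of direction $\gamma$, attached to possibly different values $t_1$ and $t_2$. Form $g_n=\xi(P,t_n)^Tf_n$ and the function $F$ of (\ref{F}). It is single-valued and non-negative on $C$, and by (iii) its two products agree at $\infty_\pm$. Factor it as in (\ref{fac}), with the real $\zeta$ axis as the fixed line.

By (iv), the factor $g$ comes from a trial function attached to some $t$, and by (iii) this function has direction $\gamma$. The expressions (\ref{gj}) and (\ref{eg}) are the same for all $t$, so the verification of (\ref{mix}) is unchanged.

Finally, repeat the last step of Section \ref{fund}, with the infimum defining $V$ taken over all pairs $(f,t)$ of direction $\gamma$, and with $|\psi_0|\le1$. This yields a single $y^0$ with $M(y^0)\ge0$ for all $t$, and
$$
\max_tH_\gamma(\lambda y^0;x,t)\le S-\lambda V(0)+(1-\lambda).
$$
By (\ref{prim}), $S-V(0)=\max_{t,\phi}\re(\e^{-i\gamma}\psi_N)$. Letting $\lambda\to1$, using (\ref{bound}) and maximizing over $\gamma$ proves (\ref{apeak}).

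A translation by $T$ multiplies $u_j^\pm$ by $\e^{\pm i\kappa_jT}$ with $\kappa_j$ real. On the uniform background, $T$ is arbitrary and $\kappa_j^2=1-\nu_j^2$. Suppose that the $\kappa_j$, together with $\pi/T$ in the dnoidal case, are rationally independent. Then, by Kronecker's theorem, (\ref{apeak}) equals $\sup_t|\psi_N(x,t)|$ for each individual solution. This independence condition, like the one for (\ref{env}), holds for almost all eigenvalues, because the frequencies are non-constant analytic functions of them.

\section{Lowest peak height}
\la{low}

Consider solitons, breathers of either one type on the uniform background, or Akhmediev-type breathers on the dnoidal background. Let $\nu_N$ be the largest of the $\nu_j$, and put $h=\sup_{x,t}\max_\phi|\psi_N|$. For rationally independent frequencies, $h$ is the peak height of every solution with the given shifts. We will show that, for all shifts,
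\be
A+2\nu_N\le h\le A+2\sum_{j=1}^N\nu_j ,
\la{two}
\ee
and that neither bound can be improved. The upper bound is (\ref{bound}) at $y=0$, and it is attained by the breathers of Ref.~\cite{chin17}.

In the cases listed, every multiplier is available, so any Blaschke product on $X$ comes from a trial function. Comparing singularities and boundary values gives
$$
|b_Q(P)b_Q(P')|=\left|\frac{\sigma-\sigma(Q)}{\sigma+\sigma(Q)^*}\right| .
$$
By (\ref{eg}), the function $g=1$ has cost $-A$, and multiplying any $g$ by $b_Q$ raises the cost by $2\re\sigma(Q)$.

Let $\tau$ be the variable in which the constituents are localized: $x$ for the Akhmediev type and $t$ otherwise. The weights in (\ref{gj}) depend only on $\tau$, and each ratio $a_j/a_j'$ is a non-constant real exponential function of $\tau$.

For $j<N$ and $0<|\rho|\le1$, choose a point $Q_j(\rho)$ over $\sigma=|\rho|\nu_j$, continuous in $\rho$, with $Q_j(1)=P_j$ and $Q_j(-1)=P_j'$. Put
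$$
g=\prod_{j<N}b_{Q_j(\rho_j)},
$$
omitting a factor when $\rho_j=0$. The Green function tends to zero as its pole approaches the boundary, so all the $G_j$ are continuous in $(\rho_1,\dots,\rho_{N-1},\tau)$.

For $j<N$, we have $G_j\le0$ at $\rho_j=1$ and $G_j\ge0$ at $\rho_j=-1$. The zeros of $g$ stay away from $P_N$ and $P_N'$, because $\nu_N$ is the largest eigenvalue. So for large $\tau_0$, $G_N$ has one sign at $\tau=\tau_0$ and the opposite sign at $\tau=-\tau_0$, for all $\rho_j$.

The Poincar\'e-Miranda theorem \cite{kul97} states that $N$ continuous functions on an $N$-dimensional box have a common zero if the $j$th is $\le0$ on one face and $\ge0$ on the opposite face of the $j$th pair. At such a zero, $G=0$ and $\cE\le S-2\nu_N-A$. The lower bound now follows from (\ref{prim}).

To see that it is sharp, move the shifts far apart. At any point, every $v_j$, with at most one exception $j=n$, is then uniformly close in direction to $u_j^+$ or $u_j^-$. The matrix $\Pi$ is a continuous function of these directions, which form a compact set. Up to a uniformly small error, we may therefore take $v_j=u_j^\pm$ for $j\ne n$.

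The constraints in (\ref{var}) then force $g$ to vanish at a point over each $\nu_j$ with $j\ne n$. Dividing out the corresponding Blaschke factors leaves a trial function, whose cost is at least $-A$. Thus $\cE\ge S-2\nu_n-A$ and $|\psi_N|\le A+2\nu_n$. Hence $h\to A+2\nu_N$ as the shifts separate.

\section{Analytical verification}
\la{ver}

The minimization can be done by hand in some cases. By (\ref{cau}), $(K\diag(d))^2=I$. Therefore $K+\epsilon\diag(d)^{-1}$ is invertible for $|\epsilon|<1$, and it is positive definite by continuity. It maps $d$ to $(1+\epsilon)\one$, so
\be
\one^T\bigl[K+\epsilon\diag(d)^{-1}\bigr]^{-1}\one=\frac{S}{1+\epsilon}.
\la{line}
\ee

First, let all $\theta_j=\theta\ge0$ in (\ref{sol}), and take $y_j=-\epsilon/d_j$. This gives
$$
E\le S\Bigl[\frac1{1-\epsilon\e^{-\theta}}+\frac1{1+\epsilon\e^{\theta}}-1\Bigr],\qquad 0\le\epsilon<\e^{-\theta}.
$$
The bracket is least at $\epsilon=\tanh(\theta/2)$, which is allowed when $\sinh\theta<1$. Otherwise the best choice is $\epsilon\to\e^{-\theta}$. Hence
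\be
E\le S\sech\theta\quad(\sinh\theta\le1),\qquad
E\le\tfrac12S\coth\theta\quad(\sinh\theta\ge1).
\la{eq}
\ee
With equal phases all $v_j$ are parallel, and (\ref{dt}) gives exactly $S\sech\theta$. Thus, for every $N$ and every background, (\ref{any}) becomes
$$
\max|\psi_N|=|\psi_0|+2\sech\theta\sum_j\nu_j\qquad(\sinh\theta\le1).
$$

Second, for two solitons (\ref{dt}) gives directly
$$
|\psi_2|=\frac{2|\nu_1^2-\nu_2^2|\,\Delta_1}{\Delta_1^2+\Delta_2^2},
$$
where
$$
\Delta_1=|\nu_1\e^{i\phi_1}\sech\theta_1-\nu_2\e^{i\phi_2}\sech\theta_2|,\qquad
\Delta_2=|\nu_1\tanh\theta_1-\nu_2\tanh\theta_2| .
$$
The best phases bring $\Delta_1$ as close to $\Delta_2$ as possible. For $\theta_1=\theta_2=\theta$ and $1<\sinh\theta<(\nu_1+\nu_2)/|\nu_1-\nu_2|$, the two can be made equal. The maximum is then $(\nu_1+\nu_2)\coth\theta$, which is the second value in (\ref{eq}). Here the highest wave is neither in phase nor out of phase, and the infimum is approached at the boundary of $\cD$. Aligning the phases is therefore not enough to find the maximum, even for $N=2$.

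Third, take $N$ Akhmediev-type breathers with a common shift, at the distance $x$ where they peak. There one can take $u_j^-=u_j^{+*}$. Each $v_j$ is then real up to a factor and runs over all real directions. So $\psi_N$ is real, with extreme values $q\pm S$, and
$$
\max_\phi\re(\e^{-i\gamma}\psi_N)=q\cos\gamma+S|\cos\gamma| .
$$
On the other hand, each $J_j$ is a constant real multiple of $Y=\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$. Choosing $y_jJ_j=\epsilon Y/d_j$ and using (\ref{line}) gives $W=S(I+\epsilon Y)^{-1}$ and
$$
H_\gamma=q\cos\gamma+S\,\frac{1+2\epsilon\sin\gamma+\epsilon^2}{1-\epsilon^2}.
$$
Its infimum over $|\epsilon|<1$ is $q\cos\gamma+S|\cos\gamma|$. The two calculations agree in every direction $\gamma$.

\section{Conclusions}
\la{con}

We have extended the peak-height formula from synchronized breathers to breathers with arbitrary shifts. The largest amplitude over the phases is given by (\ref{peak}) for solitons and Kuznetsov-Ma-type breathers, and by (\ref{apeak}) for Akhmediev-type breathers. On an arbitrary background, (\ref{any}) gives the largest height for any moduli of the generating functions. In the cases of Section \ref{low}, and for incommensurate frequencies, no choice of shifts or phases can push the peak below that of the tallest constituent.

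The general answer is a convex minimization rather than a closed expression. Its practical value is that any choice of phases gives a lower bound, any admissible $y$ gives an upper bound, and there is no gap between the best bounds of the two kinds.

For commensurate frequencies, the formulas give the maximum over initial phases, which a particular solution need not reach. We have not proved exactness for mixtures of the two breather types, although (\ref{bound}) remains valid for them. Eigenvalues with different real parts, repeated eigenvalues and the rogue-wave limit $R(\nu_j)=0$ are also outside the scope of this work.

\begin{thebibliography}{99}

\bibitem{dud14} J. M. Dudley, F. Dias, M. Erkintalo, and G. Genty, Nat. Photonics {\bf 8}, 755 (2014).

\bibitem{chin17} S. A. Chin, O. A. Ashour, S. N. Nikoli\'c, and M. R. Beli\'c, Phys. Rev. E {\bf 95}, 012211 (2017); arXiv:1611.02753.

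\bibitem{akh91} N. N. Akhmediev and N. V. Mitzkevich, IEEE J. Quantum Electron. {\bf 27}, 849 (1991).

\bibitem{chin16} S. A. Chin, O. A. Ashour, S. N. Nikoli\'c, and M. R. Beli\'c, Phys. Lett. A {\bf 380}, 3625 (2016).

\bibitem{chen18} J. Chen and D. E. Pelinovsky, {\it Rogue periodic waves of the focusing NLS equation}, arXiv:1711.06579.

\bibitem{feng20} B.-F. Feng, L. Ling, and D. A. Takahashi, Stud. Appl. Math. {\bf 144}, 46 (2020); arXiv:1812.04212.

\bibitem{gir24} M. Girotti, T. Grava, K. D. T-R McLaughlin, and J. Najnudel, arXiv:2411.17036, Lemma 4.2.

\bibitem{gir25} M. Girotti, T. Grava, R. Jenkins, G. Mazzuca, K. McLaughlin, and M. Yattselev, {\it Soliton synchronization with randomness: rogue waves and universality}, arXiv:2507.01253.

\bibitem{ber17} M. Bertola and A. Tovbis, Commun. Math. Phys. {\bf 354}, 525 (2017); arXiv:1601.00875.

\bibitem{wri19} O. C. Wright, Nonlinearity {\bf 32}, 1929 (2019).

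\bibitem{wri26} O. C. Wright, {\it Sharp upper bound for amplitudes of finite-gap solutions of the modified Korteweg-de Vries equation}, arXiv:2607.01348.

\bibitem{adr26} J. Adriazola and P. G. Kevrekidis, {\it An infinite-order Ablowitz-Ladik soliton}, arXiv:2612.08515.

\bibitem{span18} A. Span, V. Aref, H. B\"ulow, and S. ten Brink, {\it Time-bandwidth product perspective for multi-soliton phase modulation}, arXiv:1812.04443.

\bibitem{sar65} D. Sarason, {\it The $H^p$ Spaces of an Annulus}, Mem. Amer. Math. Soc. No. 56 (1965).

\bibitem{kar07} E. Karipidis, N. D. Sidiropoulos, and Z.-Q. Luo, {\it Far-field multicast beamforming for uniform linear antenna arrays}, IEEE Trans. Signal Process. {\bf 55}, 4916 (2007).

\bibitem{fad87} L. D. Faddeev and L. A. Takhtajan, {\it Hamiltonian Methods in the Theory of Solitons} (Springer, Berlin, 1987).

\bibitem{for81} O. Forster, {\it Lectures on Riemann Surfaces} (Springer, New York, 1981), Sec. 30.

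\bibitem{kul97} W. Kulpa, Amer. Math. Monthly {\bf 104}, 545 (1997).

\end{thebibliography}

\end{document}
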